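\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all,cmtip]{xy}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section} \numberwithin{equation}{section}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NS}{\operatorname{NS}}
\begin{document}
\title{K3 double covers and the complement of a fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem of Clingher and Malmendier on the genus-one fibered double covers of a Jacobian elliptic K3 surface with two-torsion. Such a cover and the two-isogenous K3 surface become biholomorphic once a smooth fiber is removed from each. This identifies their singular fibers and, when the cover has no section, also shows that the two compact surfaces are not isomorphic. The proof needs no genericity assumption and no case analysis.
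\end{abstract}
\maketitle

\section{Introduction}
Consider a complex K3 surface $\cX$ with a Jacobian elliptic fibration that has a section of order two. Translation by this section is called a \emph{van Geemen-Sarti involution} \cite{vGS}. It preserves the holomorphic two-form, that is, it is a \emph{Nikulin involution} \cite{Nik}, and its resolved quotient is a second Jacobian elliptic K3 surface $\cY$. The dual isogeny makes $\cY$ a rational double cover of $\cX$. Clingher and Malmendier \cite{CM} constructed a further double cover $\cZ$ by factoring the last coefficient in the Weierstrass equation of $\cX$:
\begin{equation}
\xymatrix{
\cY \ar@{-->}[r]^{\Phi} \ar[dr]_{\pi_{\cY}} & \cX \ar[d]^(.4){\pi_{\cX}} & \cZ \ar@{-->}[l]_{\Psi} \ar[dl]^{\pi_{\cZ}} \\
& \PP^1 }
\end{equation}
Their main theorem \cite[Thm.~3.4]{CM}, from which their examples and their models for the CHL string arise by specialization, says that $\cZ$ is a K3 surface with the same singular fibers as $\cY$, and it gives a criterion for $\pi_{\cZ}$ to have a section. If there is a section, then $\cZ\cong\cY$ and the common Picard number of the three surfaces exceeds ten. If there is none, then $\cZ\not\cong\cY$.

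The proof in \cite{CM} identifies $\cY$ with the relative Jacobian of $\cZ$. It bounds the Picard number case by case, compares Picard numbers by a theorem of Inose \cite{Ino}, and distinguishes $\cZ$ from $\cY$ by quoting from \cite{CD} a comparison of N\'eron-Severi lattices. This comparison yields
\begin{equation}\label{eq:det}
 \det\NS(\cZ)=l^2\det\NS(\cY),
\end{equation}
where $l$ is the multisection index. For arbitrary elliptic K3 surfaces, Equation~(\ref{eq:det}) is found in work of Keum \cite{Keum}. A treatment of Jacobian fibrations through moduli of sheaves and Tate-Shafarevich groups is given in \cite[Ch.~11]{Huy}.

The proof below uses none of this theory. Over the affine line, $\pi_{\cZ}$ always has a holomorphic section, in general a transcendental one. The classical passage from a quartic with a point to a cubic then identifies $\cZ$ and $\cY$ outside one smooth fiber. The singular fibers lie in this common open surface, and so do cycles representing all classes orthogonal to the fiber. Equation~(\ref{eq:det}) thereby reduces to expanding a Gram determinant. The case analysis for the Picard number is replaced by the computation of one self-intersection number. We rely only on textbook facts about complex surfaces and coherent sheaves (see \cite{BHPV,Huy}) and on the fact that a Nikulin involution has eight fixed points. In particular, neither Kodaira's table of singular fibers nor the Shioda-Tate formula is needed.

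Several ingredients have appeared before. The formulas of Section~\ref{sec:curves} are those of descent by two-isogeny \cite[Ch.~X]{Sil}. Buzzard and Lu \cite[Lemma~3.8]{BL} obtained holomorphic sections of elliptic fibrations without multiple fibers over non-compact curves by gluing local sections. We construct ours from a cohomology class of degree one on the fibers, a device that Koll\'ar \cite{Kol} uses locally on the base. Bai \cite[Sec.~2.1]{Bai} notes that the Tate-Shafarevich twists of an elliptic K3 surface with integral fibers become biholomorphic when a fiber is removed. The contribution of this note is to derive the theorem of \cite{CM} directly from such a biholomorphism, together with the uniform arguments for Propositions~\ref{prop:K3} and~\ref{prop:rank}.

The plan is the following. Section~\ref{sec:curves} contains the one explicit computation we need, for curves over a field. Section~\ref{sec:surfaces} applies it to the three surfaces, proves the theorem, which is stated in full as Theorem~\ref{thm:main}, and ends with the generic case.

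\section{Quartic torsors with a point}\label{sec:curves}
Let $L$ be a field of characteristic zero, and let $a,b,c\in L$ satisfy $ac\,\delta\neq0$, where $\delta=b^2-4ac$. We consider the smooth projective genus-one curves with affine equations
\begin{equation}\label{eq:curves}
\begin{split}
 \mathcal{E}:&\quad y^2=x\,(x^2+bx+ac),\\
 \hat{\mathcal{E}}:&\quad Y^2=X(X^2-2bX+\delta),\\
 \hat{\mathcal{C}}:&\quad V^2=aU^4+bU^2+c.
\end{split}
\end{equation}
The curve $\hat{\mathcal{C}}$ has two points at infinity, at which $V/U^2=\pm\sqrt{a}$. Its quotient by the involution $\imath\colon(U,V)\mapsto(-U,-V)$ is $\mathcal{E}$, by means of the map
\begin{equation}\label{eq:psi}
 \psi\colon (U,V)\mapsto(x,y)=(aU^2,aUV),\qquad \psi^*\frac{dx}{y}=2\,\frac{dU}{V}.
\end{equation}
The origin of $\hat{\mathcal{E}}$ is its point at infinity $\Sigma$, and translation by the point $T=(0,0)$ is given by $(X,Y)\mapsto(\delta/X,-\delta Y/X^2)$. The next lemma is classical:

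\begin{lemma}\label{lem:curve}
If $\hat{\mathcal{C}}$ has an $L$-rational point $P$, then there is an isomorphism $h\colon\hat{\mathcal{C}}\to\hat{\mathcal{E}}$ over $L$ with $h(P)=\Sigma$ and $h^*(dX/Y)=dU/V$.
\end{lemma}
\begin{proof}
Choose a square root $\alpha$ of $a$ in an algebraic closure of $L$, and set
\[
 X_\pm=2aU^2+b\pm2\alpha V,\qquad \theta_\pm=\big(X_\pm,\,\pm2\alpha UX_\pm\big).
\]
The identities $X_+X_-=\delta$ and $X_++X_--2b=4aU^2$ show that $\theta_\pm$ map $\hat{\mathcal{C}}$ to $\hat{\mathcal{E}}$ and that $\theta_-=\theta_++T$. Both maps are isomorphisms over $L(\alpha)$, since one can solve for $U$ and then for $V$. The isomorphism
\[
 h=\theta_+-\theta_+(P)=\theta_--\theta_-(P)
\]
does not depend on the sign of $\alpha$, so it is defined over $L$. Finally, $V\,dV=U(2aU^2+b)\,dU$ gives $dX_+=2\alpha UX_+\,dU/V$. Hence $\theta_+^*(dX/Y)=dU/V$, and $dX/Y$ is invariant under translations.
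\end{proof}

\section{Application to K3 surfaces}\label{sec:surfaces}
From now on, $a,b,c\in\CC[t_0,t_1]$ are homogeneous of degrees $2k$, $4$, $8-2k$, where $k\in\{1,2\}$, and $ac\,\delta\neq0$. We choose the affine coordinate $t=t_0/t_1$ so that $ac\,\delta$ does not vanish at $t=\infty$. Setting $t_1=1$, we regard Equations~(\ref{eq:curves}) as curves over $K=\CC(t)$.

As in \cite{CM}, the first two equations are assumed to be minimal Weierstrass models of elliptic K3 surfaces $\pi_{\cX}\colon\cX\to\PP^1$ and $\pi_{\cY}\colon\cY\to\PP^1$. Thus $\omega_{\cX}=dt\wedge dx/y$ and $\omega_{\cY}=dt\wedge dX/Y$ are holomorphic and nowhere zero. Minimality implies that $a,b,c$ have no common multiple root. No other assumption is made on the roots.

\subsection{The double cover}
Let $n=2-k$. On the Hirzebruch surface $\FF_n$ we use fiber coordinates $[U:W]$ such that the sections $U=0$ and $W=0$ have self-intersection $n$ and $-n$, respectively. The curve $aU^4+bU^2W^2+cW^4=0$ is linearly equivalent to four times the section $W=0$ plus $2n+4$ fibers, so it belongs to $|-2K_{\FF_n}|$. Let $\bar{\cZ}\to\FF_n$ be the double cover
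\begin{equation}\label{eq:Z}
 \bar{\cZ}:\quad V^2=aU^4+bU^2W^2+cW^4,
\end{equation}
and let $\cZ$ be its minimal resolution. The ruling induces a fibration $\pi_{\cZ}\colon\cZ\to\PP^1$ with generic fiber $\hat{\mathcal{C}}$, and Equation~(\ref{eq:psi}) defines a rational map $\Psi\colon\cZ\dashrightarrow\cX$. This map spares us any examination of the singular points of $\bar{\cZ}$:

\begin{proposition}\label{prop:K3}
The surface $\cZ$ is a projective K3 surface, and $\omega_{\cZ}=dt\wedge dU/V$ is a nowhere vanishing holomorphic two-form on it.
\end{proposition}
\begin{proof}
The branch curve has no multiple horizontal component because $ac\,\delta\neq0$, and no multiple vertical component by minimality. Hence $\bar{\cZ}$ is normal. Since the branch curve lies in $|-2K_{\FF_n}|$, the form $\omega_{\cZ}$ has no zeros or poles on the smooth locus of $\bar{\cZ}$. Its divisor $E$ on $\cZ$ is therefore supported on the exceptional curves. Moreover, $E$ is effective, because $2\omega_{\cZ}=\Psi^*\omega_{\cX}$ and rational maps of smooth projective varieties pull holomorphic forms back to holomorphic forms.

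Every exceptional curve $C$ of a minimal resolution satisfies $E\cdot C=K_{\cZ}\cdot C\geq0$. So $E^2\geq0$, and negative definiteness forces $E=0$. Thus $K_{\cZ}$ is trivial, and the singularities of $\bar{\cZ}$, having a crepant resolution, are rational double points. It follows that
\[
 H^1(\cO_{\cZ})=H^1(\cO_{\bar{\cZ}})=H^1(\cO_{\FF_n})\oplus H^1(K_{\FF_n})=0. \qedhere
\]
\end{proof}

\subsection{Removing a smooth fiber}
Let $\pi\colon\cS\to\PP^1$ be a genus-one fibration on a projective K3 surface with two-form $\omega\neq0$. Assume that the fiber $F=\pi^{-1}(\infty)$ is smooth, as it is for $\cY$ and $\cZ$, and write $\cS^\circ=\cS\setminus F$. We first produce a section over the affine line:

\begin{lemma}\label{lem:section}
The class of $F$ is primitive in $H^2(\cS,\ZZ)$, and $\pi\colon\cS^\circ\to\CC$ has a holomorphic section.
\end{lemma}
\begin{proof}
Suppose that $F=mD$ with $m\geq1$. Then $D$ is a divisor class with $D^2=0$, and $-D$ is not effective, so $h^0(D)\geq2$ by Riemann-Roch. Hence $2=h^0(F)\geq m+1$, and $F$ is primitive. As $H^2(\cS,\ZZ)$ is unimodular, it contains a class $\gamma$ with $\gamma\cdot F=1$.

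The sheaves $R^q\pi_*\cO$ are coherent, so they have no higher cohomology on $\CC$ by Cartan's Theorem~B. Also $R^2\pi_*\cO=0$, because the fibers are curves. Therefore $H^2(\cS^\circ,\cO)=0$, and by the exponential sequence $\gamma|_{\cS^\circ}$ is the Chern class of a holomorphic line bundle $\mathcal{L}$ on $\cS^\circ$.

On a smooth fiber, $\mathcal{L}$ has degree one and hence $h^0=1$. The coherent sheaf $\pi_*\mathcal{L}$ thus has rank one, and by Cartan's Theorem~A the bundle $\mathcal{L}$ has a non-zero holomorphic section. Discard all fiber components from its zero divisor. The remaining curve is finite of degree one over $\CC$, so $\pi$ maps it isomorphically onto $\CC$.
\end{proof}

For $\cS=\cZ$, this section can be inserted into Lemma~\ref{lem:curve}:

\begin{proposition}\label{prop:open}
There is a biholomorphic map $h\colon\cZ^\circ\to\cY^\circ$ with $\pi_{\cY}\circ h=\pi_{\cZ}$ and $h^*\omega_{\cY}=\omega_{\cZ}$.
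\end{proposition}
\begin{proof}
A holomorphic section of $\cZ^\circ\to\CC$ is a point of $\hat{\mathcal{C}}$ over the field $L$ of meromorphic functions on $\CC$. The isomorphism of Lemma~\ref{lem:curve} and its inverse are then rational in the fiber coordinates, with coefficients meromorphic in $t$. They define a bimeromorphic map $h\colon\cZ^\circ\dashrightarrow\cY^\circ$ over $\CC$ with $h^*\omega_{\cY}=\omega_{\cZ}$.

Let $p$ and $q$ be the projections from a resolution of the graph of $h$ to $\cZ^\circ$ and $\cY^\circ$. They are proper modifications of smooth surfaces. Since $\omega_{\cZ}$ has no zeros, the positive-dimensional fibers of $p$ are exactly the connected components of the zero set of $p^*\omega_{\cZ}$, and likewise for $q$ and $q^*\omega_{\cY}$. These two forms are equal, so $p$ and $q$ have the same fibers. Hence $h$ is a homeomorphism that is biholomorphic outside a discrete set, and therefore everywhere.
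\end{proof}

The \emph{multisection index} $l_{\cS}$ is the positive generator of the group of integers $D\cdot F$ with $D\in\NS(\cS)$. It equals one if and only if $\pi$ has a section over $\PP^1$, because a divisor of degree one on the generic fiber is linearly equivalent to a $K$-rational point by Riemann-Roch. Apart from this index, the open surface determines the discriminant:

\begin{lemma}\label{lem:lattice}
The Picard number $\rho_{\cS}$ and the quotient $\det\NS(\cS)/l_{\cS}^2$ depend only on the complex manifold $\cS^\circ$ together with the form $\omega|_{\cS^\circ}$.
\end{lemma}
\begin{proof}
Consider the group of classes $\xi\in H_2(\cS^\circ,\ZZ)$ with $\int_\xi\omega=0$, equipped with the intersection form, and let $\Lambda$ be its quotient by the radical of this form. By construction, $\Lambda$ depends only on $(\cS^\circ,\omega)$. In the exact sequence
\[
 H_2(\cS^\circ,\ZZ)\longrightarrow H_2(\cS,\ZZ)\longrightarrow H_2(\cS,\cS^\circ;\ZZ)\cong\ZZ,
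\]
the first map preserves intersection numbers and periods, and the second is intersection with $F$. By the Lefschetz theorem on $(1,1)$-classes, $\NS(\cS)\subset H_2(\cS,\ZZ)$ consists of the classes of period zero. Our group therefore maps onto the orthogonal complement $F^\perp$ of $F$ in $\NS(\cS)$. As $\NS(\cS)$ is non-degenerate and $F$ is primitive, the radical of $F^\perp$ is $\ZZ F$. Hence $\Lambda\cong F^\perp/\ZZ F$.

Lift a basis of $\Lambda$ to $w_1,\dots,w_m\in F^\perp$, and choose $D\in\NS(\cS)$ with $D\cdot F=l_{\cS}$. Then $F,w_1,\dots,w_m,D$ is a basis of $\NS(\cS)$, with Gram matrix
\[
 \begin{pmatrix} 0&0&l_{\cS}\\ 0&(w_i\cdot w_j)&*\\ l_{\cS}&*&* \end{pmatrix}.
\]
Thus $\rho_{\cS}=\operatorname{rank}\Lambda+2$ and $\det\NS(\cS)=-l_{\cS}^2\det\Lambda$.
\end{proof}

\subsection{The Nikulin involution}
Recall that a Nikulin involution has exactly eight fixed points, that its differential at each of them is $-1$, and that resolving the eight nodes of the quotient gives a K3 surface \cite[Sec.~5]{Nik}. The involution $\imath\colon(U,V)\mapsto(-U,-V)$ of $\cZ$ preserves $\omega_{\cZ}$, so it is of this kind. It controls the Picard number:

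\begin{proposition}\label{prop:rank}
One has $\rho_{\cX}=\rho_{\cZ}$. If $\pi_{\cZ}$ has a section, this number is at least eleven.
\end{proposition}
\begin{proof}
We begin with a standard count (cf.~\cite[Secs.~1.3 and~2.1]{vGS}). Let $r$ be the rank of the $\imath$-invariant part of $\NS(\cZ)$. By the Lefschetz fixed point formula, $\imath$ has trace $6$ on the $22$-dimensional space $H^2(\cZ,\mathbb{Q})$, so its $(-1)$-eigenspace has dimension eight. This eigenspace is orthogonal to $\omega_{\cZ}$ and hence algebraic, which gives $\rho_{\cZ}=r+8$. The resolution of $\cZ/\imath$ also has Picard number $r+8$. By Equation~(\ref{eq:psi}) it is a K3 surface birational to $\cX$, so it is isomorphic to $\cX$.

Now let $P$ be a section. We must show that $r\geq3$. At a fixed point of $\imath$, the relation $\pi_{\cZ}\circ\imath=\pi_{\cZ}$ gives $-d\pi_{\cZ}=d\pi_{\cZ}$, so $d\pi_{\cZ}=0$ and no section passes through the point. A common point of the sections $P$ and $\imath(P)$ would be fixed. Hence they are disjoint $(-2)$-curves, and $D=P+\imath(P)$ is an invariant effective divisor with $D^2=-4$ and $D\cdot F=2$.

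Let $B$ be the pullback to $\cZ$ of the section $U=0$ of $\FF_n$. It is invariant and nef, with $B^2=4-2k$ and $B\cdot F=2$. Therefore
\[
 (B-D)\cdot F=0,\qquad (B-D)^2=-2k-2\,B\cdot D<0 .
\]
Since $F^2=0$, the classes $F$ and $B-D$ are linearly independent. Both are orthogonal to $F$, while $B$ is not. So $F$, $B-D$, $B$ are three independent invariant classes.
\end{proof}

\subsection{Fibrations with and without sections}
We can now prove the theorem of Clingher and Malmendier:

\begin{theorem}[{\cite[Thm.~3.4]{CM}}]\label{thm:main}
Let $a,b,c$ and $\cX,\cY$ be as at the beginning of Section~\ref{sec:surfaces}. Consider the condition that, for some elements $\alpha$ or $e,f,g$ of $\CC(t_0,t_1)$,
\begin{equation}\label{eq:cond}
 a=\alpha^2\qquad\text{or}\qquad
 \begin{cases} b=e+2af^2,\\ c=f^2(e+af^2)+g^2.\end{cases}
\end{equation}
\begin{enumerate}
\item Equation~(\ref{eq:Z}) defines a K3 surface $\cZ$ with a genus-one fibration $\pi_{\cZ}$ whose singular fibers are those of $\pi_{\cY}$. Moreover, $\rho_{\cX}=\rho_{\cY}=\rho_{\cZ}$.
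\item If Condition~(\ref{eq:cond}) holds, then $\pi_{\cZ}$ has a section, $\cZ\cong\cY$ as elliptic surfaces with section, and the common Picard number exceeds ten.
\item If Condition~(\ref{eq:cond}) fails, then $\pi_{\cZ}$ has no section and $\det\NS(\cZ)=4\det\NS(\cY)$. In particular, $\cZ$ and $\cY$ are not isomorphic, even as abstract surfaces.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The surface $\cZ$ is K3 by Proposition~\ref{prop:K3}. All singular fibers of $\pi_{\cZ}$ and $\pi_{\cY}$ lie over $\CC$, where Proposition~\ref{prop:open} identifies the two fibrations. The same proposition and Lemma~\ref{lem:lattice} give $\rho_{\cY}=\rho_{\cZ}$, and Proposition~\ref{prop:rank} gives $\rho_{\cX}=\rho_{\cZ}$.

(2) We claim that Condition~(\ref{eq:cond}) is equivalent to the existence of a section. Its first alternative says that the points at infinity of $V^2=aU^4+bU^2+c$ are rational over $\CC(t_0,t_1)=K(t_1)$. After eliminating $e$, its second alternative reads $g^2=af^4-bf^2+c$, which says that $(U,V)=(if,g)$ is an affine point. Rescaling $U$ and $V$ by $t_1^{2-k}$ and $t_1^{4-k}$, we see that the condition holds if and only if the generic fiber $\hat{\mathcal{C}}$ has a point over $K(t_1)$. Any such point is defined over $K$, because a rational map from a line to a genus-one curve is constant. This proves the claim.

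Given a section $P$, Lemma~\ref{lem:curve} with $L=K$ provides a birational map $\cZ\dashrightarrow\cY$ over $\PP^1$ taking $P$ to $\Sigma$. A birational map of K3 surfaces is an isomorphism. The bound on the Picard number is Proposition~\ref{prop:rank}.

(3) By the claim there is no section, so $l_{\cZ}\neq1$. Since $B\cdot F=2$, we have $l_{\cZ}=2$, whereas $l_{\cY}=1$. Proposition~\ref{prop:open} and Lemma~\ref{lem:lattice} now give $\det\NS(\cZ)=4\det\NS(\cY)$. These determinants are non-zero, so the two lattices are not isometric.
\end{proof}

\subsubsection{Generic coefficients}
For very general $a,b,c$, the lattice $\NS(\cY)$ has rank ten and determinant $-2^6$ \cite[Sec.~4]{vGS}. By Theorem~\ref{thm:main}, the fibration $\pi_{\cZ}$ then has no section, and $\det\NS(\cZ)=-2^8$. The even eight found in \cite[Prop.~3.5]{CM} can be read off from Equation~(\ref{eq:psi}):

\begin{proposition}
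Suppose that $ac\,\delta$ has only simple roots. Then the branch locus of $\Psi$ consists of the fiber components of $\cX$ over $a=0$ that meet the zero section and those over $c=0$ that do not. The sum of these eight disjoint curves lies in $2\NS(\cX)$.
\end{proposition}
\begin{proof}
Let $\sigma$ be the zero section of $\cX$, $\tau$ the section $(0,0)$, and $F$ the fiber over $\infty$. Over each root $s$ of $ac$, the Weierstrass surface has a node at $x=y=0$. The fiber of $\cX$ consists of the exceptional curve $N_s$, along which $x$ vanishes simply, and a curve $N'_s$ that meets $\sigma$. Hence $\operatorname{div}(x)=2\tau-2\sigma-4F+\sum_s N_s$, and
\[
 \operatorname{div}(x/a)=\sum_{c(s)=0}N_s-\sum_{a(s)=0}N'_s+2\big(\tau-\sigma+(k-2)F\big).
\]
Both assertions follow, since $\Psi$ is obtained by adjoining the square root $U$ of $x/a$.
\end{proof}

\end{document}
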